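# Bayes-optimal sparse multiple testing under arbitrary nondegenerate Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first-order Bayes risk of sparse multiple testing for every Gaussian correlation matrix whose smallest eigenvalue is bounded below. No factor, block, sparsity or decay structure is assumed. The polynomial-time MRD–GBS procedure attains this risk without knowing the sparsity or the signal distribution. At a fixed level $\alpha$, its false discovery proportion converges to $\alpha$. These results follow from a finite-sample decoupling theorem: forward stepwise regression selects almost the same set as an oracle that knows all the other means when it tests each one. Counterexamples show that the eigenvalue condition cannot be dropped.

## 1. Introduction

### 1.1 Setting

We observe $X\sim N_m(\theta,\Sigma)$, where $\Sigma$ is a correlation matrix, and wish to find $T=\{i:\theta_i\neq0\}$. Put $\Omega=\Sigma^{-1}$. Our only assumption on the dependence is that, for a fixed $K\ge2$,
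$$\lambda_{\min}(\Sigma)\ge 1/K. \tag{1}$$
The largest eigenvalue may be of order $m$. Condition (1) covers:

- factor models with any number of factors and idiosyncratic variances bounded below;
- stationary noise with spectral density bounded below, including long-memory noise;
- any correlation matrix with a fixed white-noise component.

For $S\subset[m]$, $A=S^c$ and $i\in A$, let
$$U_i(S)=(\Sigma_A^{-1}X_A)_i\big/\sqrt{(\Sigma_A^{-1})_{ii}}.$$
The Maximum Residual Down (MRD) path [4] starts at $S=\emptyset$ and repeatedly adds the index maximizing $|U_i(S)|$. Let $S(t)$ be the set reached when this maximum first falls below $t$.

The MRD–GBS procedure [7] uses the critical values of [5]. It stops at the first step $k$ at which the maximum is below $t_k$, where
$$2\bar\Phi(t_k)=\frac{k\alpha}{m+1-k(1-\alpha)}.$$
We write $\hat S$ for its rejection set and $\hat k=|\hat S|$.

### 1.2 Previous results

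A procedure is *asymptotically Bayes optimal under sparsity* (ABOS) if the ratio of its risk to the Bayes risk tends to one. Bogdan, Chakrabarti, Frommlet and Ghosh [2] introduced this notion, proved it for the Benjamini–Hochberg procedure under independence, and raised the dependent case. Roy and Bhandari [12] treated equicorrelation.

The strongest result I know under dependence is that of Ghosh and Chakrabarti [6]. They find the Bayes risk and prove that MRD–GBS is ABOS for known **one-factor** covariance and Gaussian signals. They leave open broader covariance classes, estimated covariance, non-Gaussian signals and false discovery rate (FDR) guarantees. Their proof shows that all residuals are uniformly close to independent variables. This already fails for AR(1) noise, where each signal shifts its neighbours' residuals by an amount comparable to the threshold.

MRD is forward stepwise regression (Section 2), and MRD–GBS is the known-variance form of the multiple-stage selection rule of Benjamini and Gavrilov [1]. In regression, optimal Hamming error rates are known up to logarithmic factors for sparse Gram matrices, using screening procedures [9]. Error exponents of forward selection are known for designs with $2\times2$ blocks [10]. Those results are more precise than ours for strong signals, but do not give the constant in the risk.

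### 1.3 New results

Define
$$W_i=\sqrt{\Omega_{ii}}\,\theta_i+\frac{(\Omega(X-\theta))_i}{\sqrt{\Omega_{ii}}},\qquad O(t)=\{i:|W_i|\ge t\}.$$
The variable $W_i$ is unobservable. It would be sufficient for $\theta_i$ if all other means were known.

**Theorem 1 (decoupling).** There are $r,C,c>0$, depending only on $K$, with the following property. Assume (1). Let the $\theta_i$ be independent of each other and of the noise, with $\mathbb P(\theta_i\ne0)\le p$ and $\mathbb E|\theta_i|^r\le1$. Then for all $m$, $p$ and $t>0$,
$$\mathbb E\,|S(t)\,\triangle\,O(t)|\le C\,m\,(p+e^{-t^2/2})^{1+c}.$$
The bound also holds if the true noise covariance is any matrix between $\Sigma/2$ and $\Sigma$.

The moment condition allows nonzero means as large as $p^{-1/r}$. The means need not be symmetric, identically distributed or bounded away from zero.

Now consider the two-groups model. Independently for each $i$, $\theta_i=0$ with probability $1-p$, and otherwise $\theta_i\sim G_m$, where $G_m(\{0\})=0$. Assume that $p=p_m\to0$ and that each fixed absolute moment of $G_m$ is at most $p^{-o(1)}$. A missed signal costs $1$, and a false rejection costs a fixed $\omega>0$. Put
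$$s=mp,\qquad L=\log(1/p),\qquad \Lambda(t)=\frac1m\sum_i\mathbb P(|W_i|<t\mid\theta_i\ne0),\qquad \Lambda_m=\Lambda(\sqrt{2L}).$$
The *Gaussian calibration* is $G_m=N(0,\psi_m^2)$ with $\psi_m^2\sim2L/C_0$ and $0<C_0<\infty$.

**Theorem 2.** Assume (1) and the two-groups model.

**(a) Bayes risk.** The Bayes risk is $s(\Lambda_m+o(1))$. Under the Gaussian calibration it is
$$(1+o(1))\;p\sum_{i=1}^m\Big\{2\Phi\big(\sqrt{C_0/\Omega_{ii}}\big)-1\Big\}.$$

**(b) Optimality.** Suppose $\liminf s>0$ and $\alpha\to0$. Suppose also that $\log(1/\alpha)=o(\sqrt L)$; under the Gaussian calibration, $\log(1/\alpha)=o(L)$ suffices. Then MRD–GBS has risk $s(\Lambda_m+o(1))$. It is therefore ABOS whenever $\liminf\Lambda_m>0$, and in particular under the Gaussian calibration.

**(c) False discoveries.** Suppose $\alpha\in(0,1)$ is fixed, $s\to\infty$ and $\limsup\Lambda_m<1$. Then $|\hat S\setminus T|/\max(\hat k,1)\to\alpha$ in probability, so the FDR tends to $\alpha$. Moreover, $|T\setminus\hat S|/s=\Lambda_m+o_P(1)$.

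**(d) Estimated covariance.** Parts (b) and (c) remain true if the procedure uses a correlation matrix $\hat\Sigma$, independent of $(X,\theta)$, such that $(1-\zeta)\hat\Sigma\preceq\Sigma\preceq(1+\zeta)\hat\Sigma$ with probability $1-o(p)$, where $\zeta=o(1/\log m)$.

Thus dependence affects the first-order risk only through the conditional variances $1/\Omega_{ii}$. The same quantities govern signal detection in [8]. In the one-factor model of [6], $1/\Omega_{ii}=1-\lambda_i^2+O(1/m)$, which recovers their Bayes-risk and MRD–GBS results for a fixed loss ratio. We do not treat their varying loss ratios or their other procedures. The FDR statement is asymptotic and averages over the prior.

## 2. Two static inequalities imply Theorem 1

Let $V$ have the unit columns $v_i=\Omega^{1/2}e_i/\sqrt{\Omega_{ii}}$. Put
$$R=V^\top V,\qquad \beta_i=\sqrt{\Omega_{ii}}\,\theta_i,\qquad Y=\Omega^{1/2}X=V\beta+z,\qquad Z_i=\langle v_i,z\rangle .$$
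Then $z\sim N(0,I)$ and $W_i=\beta_i+Z_i$.

Let $P_S$ project onto $\operatorname{span}\{v_i:i\in S\}$. By the Schur complement formula, $\Sigma_A^{-1}$ is the Gram matrix of the vectors $P_S^\perp\Omega^{1/2}e_i$, $i\in A$. Hence
$$U_i(S)=\frac{\langle v_i,P_S^\perp Y\rangle}{\|P_S^\perp v_i\|},\qquad \|P_{S\cup\{i\}}Y\|^2=\|P_SY\|^2+U_i(S)^2. \tag{2}$$
Since $1\le\Omega_{ii}\le K$,
$$\|R\|\le K,\qquad (R^{-1})_{ii}\le K. \tag{3}$$
Consequently $\|R-I\|\le K$, $\sum_jR_{ij}^2\le K$, and $|R_{ij}|\le\rho:=\sqrt{1-1/K}$ for $i\ne j$.

The proof of Theorem 1 uses nothing about the design beyond (3). It therefore applies to forward regression on any normalized design with bounded operator norm and bounded variance inflation factors.

In Sections 2 and 3, $p$ is an upper bound on $\mathbb P(\theta_i\neq0)$, and again $s=mp$ and $L=\log(1/p)$. Define the set of signals and noise peaks
$$B=T\cup\{i:|Z_i|>(1-\eta)\sqrt{2L}\},\qquad \eta=\frac1{1000K}.$$

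**Proposition 3.** There are $c,C,p_0,r_0>0$, depending only on $K$, with the following property. Suppose $p\le p_0$, the means satisfy the assumptions of Theorem 1 with $r\ge r_0$, and $z\sim N(0,\Gamma)$ with $0\preceq\Gamma\preceq I$.

**(A)** For each $t\in[\sqrt{2L},p^{-c}]$ there is a random variable $\Xi_t$ with $\mathbb E\Xi_t\le sp^c$ such that, for all $S$,
$$\|P_SY\|^2-t^2|S|\le\sum_{j\in S}(W_j^2-t^2)_+-c\sum_{j\in S}(t^2-W_j^2)_++C\sum_{j\notin S}(W_j^2-t^2)_++\Xi_t .$$

**(B)** There is a random variable $\Xi\ge0$ with $\mathbb E\Xi\le sp^c$ such that, for all $S$,
$$\#\{j\in B\setminus S:\ |\langle v_j,P_S^\perp Y\rangle-W_j|>p^c\}\le C|S\setminus B|+\Xi .$$

Part (A) says that wrong selections are costly in penalized fit. Part (B) says that each wrong selection hides only boundedly many correct ones. A differential inequality in the threshold combines them.

**Proof of Theorem 1.** Replacing $p$ by $\max(p,e^{-t^2/2})$, we may assume $t\ge\sqrt{2L}$. We may also assume that $p$ is small. Here $I/2\preceq\Gamma\preceq I$, so $Z_j$ has density at most $e^{-x^2/2}$. Treating nulls and signals separately gives
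$$\mathbb P\big(\big||W_j|-t\big|\le\gamma\big)\le C\gamma p\qquad(0<\gamma\le L^{-1/2}). \tag{4}$$
Define
$$a(t)=\mathbb E|O(t)\setminus S(t)|,\qquad H(t)=\int_t^\infty2u\,a(u)\,du,\qquad e(t)=\mathbb E\sum_{j\in S(t)}(t^2-W_j^2)_+ .$$

The sets $S(u)$ are nested, and every step that builds $S(u)$ has $|U|\ge u$. By (2),
$$\|P_{S(t)}Y\|^2-t^2|S(t)|\ge\int_t^\infty2u|S(u)|\,du\ge\sum_j(W_j^2-t^2)_+-\int_t^\infty2u\,|O(u)\setminus S(u)|\,du .$$
The last integral is also an upper bound for $\sum_{j\notin S(t)}(W_j^2-t^2)_+$. So for $t\le p^{-c}$, part (A) gives
$$e(t)\le C\,(H(t)+sp^c). \tag{5}$$

If $j\notin B$, then $t^2-W_j^2\ge\eta t^2$. Hence $\mathbb E|S(t)\setminus B|\le e(t)/(\eta t^2)$.

If $j\in O(t)\setminus S(t)$, then $j\in B$ and $|\langle v_j,P_{S(t)}^\perp Y\rangle|<t$. Either $|W_j|\le t+p^c$, or $j$ is counted in (B). With (4) and (5), this gives
$$a(t)\le C_*H(t)/t^2+Csp^c, \tag{6}$$
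where $C_*$ depends only on $K$.

Set $b=c/(4C_*+4)$, $M=p^{-b}$ and $r=\max(r_0,2+2/b)$. The moment bound gives
$$H(M)+\mathbb E|O(M)|\le CmM^{2-r}\le Csp.$$
By (6), $(t^{2C_*}H(t))'\ge-Ct^{2C_*+1}sp^c$ almost everywhere on $[\sqrt{2L},M]$. Integrating from $t$ to $M$ gives
$$H(t)\le M^{2C_*}\big(H(M)+CM^2sp^c\big)\le Csp^{c/2}.$$
Thus $a(t)$ and $e(t)$ are $O(sp^{c/2})$ on this interval. With $\gamma=p^{c/4}$, (4) gives
$$\mathbb E|S(t)\setminus O(t)|\le C\gamma s+e(t)/\gamma\le Csp^{c/4}.$$
For $t>M$, use $|S(t)\triangle O(t)|\le|O(M)|+|S(M)\setminus O(M)|$. ∎

## 3. Proof of Proposition 3

The proof adapts four classical devices: the tensor power trick, Maurey's sampling argument, counting by containers in the spirit of Kleitman and Winston, and the Gaussian-shift proof of the dual Sudakov inequality [11, Chapter 3].

### 3.1 Reduction to large dimension

Take $\Xi_t$ and $\Xi$ to be the smallest values for which (A) and (B) hold for all $S$. They are integrable, and $S=\emptyset$ shows that $\Xi\ge0$.

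The direct sum of $n$ independent copies of the model satisfies the same hypotheses. Both inequalities are additive over blocks, so the variables $\Xi_t,\Xi$ of the direct sum are sums of $n$ independent copies of the original ones. By the law of large numbers, it suffices to prove the following:

> For each small $p$ and all $m\ge m_0(p)$, each of $\Xi_t$ and $\Xi$ is at most $sp^c$ with probability at least $1/2$.

Call an event *typical* if its probability tends to one as $p\to0$, uniformly over thresholds and models with $m\ge m_0(p)$. All inequalities in this section are for small $p$ and such $m$.

Choose $\delta>0$ small in terms of $K$, and then $\varepsilon>0$ small in terms of $\delta$. Put
$$N=p^{-3\eta},\qquad D=p^{-\varepsilon},\qquad r_0=2+3/\varepsilon .$$
Then $D^{10}\le N$ and $N^{80}\le p^{-1/(4K)}$.

We write $x_J$ for $x$ with its entries outside $J$ set to zero. We use three elementary facts throughout:

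- At most $(em/k)^k$ sets have size at most $k$.
- An $n$-dimensional ball of radius $b$ has an $a$-net of size at most $(1+2b/a)^n$.
- For every $h$, $\#\{j:|\langle v_j,h\rangle|>a\}\le K\|h\|^2/a^2$.

Let $\xi=(R-I)\beta$, so that $\langle v_j,Y\rangle=W_j+\xi_j$. Typically,
$$|T|\le2s,\quad |B|\le sN,\quad \|\beta\|^2\le sD^3,\quad \sum_{|\beta_j|>D}\beta_j^2\le sp,\quad \|\xi_B\|^2\le s\sqrt p. \tag{7}$$
The first bound is Chebyshev's inequality. The others follow from Markov's inequality, because $\mathbb P(j\in B)\le2p^{1-2\eta}$, $\mathbb E\beta_j^21\{|\beta_j|>D\}\le Cp^3$, and $\xi_j$ is independent of $(\beta_j,Z_j)$.

Gaussian concentration and a union bound show that, typically,
$$\|P_Qz\|\le\sqrt{|Q|}\Big(1+\sqrt{2\log(e^2m/|Q|)}\Big)\quad\text{whenever }|Q|\ge s.$$
With (7), this gives
$$\big(\|P_Qz\|+\sqrt K\|\beta\|\big)^2\le(1-\varepsilon)\,2L|Q|\quad\text{whenever }|Q|\ge sD^4. \tag{8}$$

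### 3.2 Geometry of the set $B$

**Lemma 4.** Fix a family of at most $e^{nL}$ sets, each of size at most $nN^{80}$. With probability at least $1-e^{-n}$, every member meets $B$ in at most $5Kn$ points.

*Proof.* Each signed sum $\sum_{j\in J}\pm Z_j$ has variance at most $K|J|$. A union bound over signs, together with the independence of $T$ and $z$, gives
$$\mathbb P(J\subset B)\le\big(p+2p^{(1-\eta)^2/K}\big)^{|J|}\le p^{|J|/(2K)}.$$
For a member $F$ and $\lambda=p^{-1/(4K)}$,
$$\mathbb E(1+\lambda)^{|F\cap B|}=\sum_{J\subset F}\lambda^{|J|}\,\mathbb P(J\subset B)\le e^{|F|/\lambda}\le e^n .$$
The failure probability is at most $e^{nL+n-5nL/4}\le e^{-n}$. ∎

Submatrices of $R$ can be badly conditioned, so least squares coefficients can be large. The next lemma confines the large ones.

**Lemma 5.** Let $n\ge s/N$, $k\le m$ and $b>0$. There is a deterministic family of at most $e^{nL}$ sets of size at most $k$ with the following property. For each $k$-sparse $x$ with $\|Vx\|\le b$, some member contains all but at most $n$ of the indices with $|x_i|>5b\sqrt{K/n}$.

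*Proof.* Let $a=5b\sqrt{K/n}$, and let $\mu$ be the law $N(0,\frac{b^2}{nL}I)$. Consider the symmetric set
$$\mathcal U=\{g:\ |(V^{-1}g)_i|>a/2\text{ for at most }n/2\text{ indices }i\}.$$
By (3), each exceedance has $\mu$-probability at most $p^3$, so $\mu(\mathcal U)\ge1/2$. Symmetry and Jensen's inequality give $\mu(h+\mathcal U)\ge\frac12e^{-nL/2}$ whenever $\|h\|\le b$.

Take a maximal collection of admissible vectors $x^\ell$ for which the sets $Vx^\ell+\mathcal U$ are disjoint. It has at most $2e^{nL/2}\le e^{nL}$ members. For every admissible $x$ there is an $\ell$ with $V(x-x^\ell)\in\mathcal U-\mathcal U$. Then $|x_i-x_i^\ell|\le a$ for all but at most $n$ indices. The supports of the $x^\ell$ form the required family. ∎

**Lemma 6.** Typically, both of the following hold.

(i) For all $x,y$ supported on $B$, $\ |y^\top(R-I)x|\le sN^{-6}\|x\|_\infty\|y\|_\infty$.

(ii) For each integer $n\in[s/N,3sN]$, and each $h$ spanned by at most $n$ columns with $\|h\|^2\le sN^6$,
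$$\#\{j\in B:|\langle v_j,h\rangle|>N^{-5}\}\le11Kn .$$

*Proof.* (i) For $i\ne j$, the variance of $Z_i\pm Z_j$ is at most $2(1+\rho)$. Also $2/(1+\rho)\ge1+250\eta$. Hence
$$\mathbb P(i,j\in B)\le3p^{2-2\eta}+4p^{2(1-\eta)^2/(1+\rho)}\le7pN^{-80}.$$
So typically $\sum_{i\ne j\in B}R_{ij}^2\le sN^{-50}$.

It suffices to treat $x\in\{\pm1\}^B$. Form $x'$ by keeping each entry independently with probability $N^{-16}$ and multiplying the kept entries by $N^{16}$. By Markov's inequality, some outcome has at most $n=3sN^{-15}$ nonzero entries and satisfies
$$\|((R-I)(x-x'))_B\|^2\le3sN^{-34}.$$

There are at most $e^{2nL}$ vectors with entries in $\{0,\pm N^{16}\}$ and at most $n$ nonzero entries. For each of them, the set $\{j:|((R-I)x')_j|>N^{-8}\}$ has size at most $K^2nN^{48}$. By Lemma 4, typically all these sets meet $B$ in at most $10Kn$ points.

Therefore $|((R-I)x)_j|\le2N^{-8}$ for all but at most $11Kn$ indices $j\in B$. By Cauchy–Schwarz,
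$$\sum_{j\in B}|((R-I)x)_j|\le2sN^{-7}+\sqrt{11Kn}\cdot K\sqrt{sN}\le sN^{-6}.$$

(ii) In each span, take a net of the ball $\|h\|^2\le sN^6$ with squared mesh $nN^{-10}/(4K)$. There are at most $e^{2nL}$ net points $h'$ in total. Each set $\{j:|\langle v_j,h'\rangle|>N^{-5}/2\}$ has size at most $4KsN^{16}$. By Lemma 4, all of them meet $B$ in at most $10Kn$ points, except with probability $e^{-2n}$. Passing from $h'$ to a nearby $h$ adds at most $n$ indices. Finally, sum the failure probabilities over $n$. ∎

### 3.3 Sets containing many wrong indices fit poorly

Fix $\tau\in[\sqrt{2L},D]$. Let $\bar\beta$ be $\beta$ clipped to $[-\tau,\tau]$. Put $\bar Y=V\bar\beta+z$ and $y=V^\top\bar Y$.

**Lemma 7.** Typically, every $Q$ with $|Q|\ge s/D^4$ and $|Q\setminus B|\ge|Q|/(13K)$ satisfies
$$\|P_Q\bar Y\|^2\le(1-\varepsilon)\tau^2|Q|.$$

*Proof.* By (8), we need only treat $n=|Q|\in[s/D^4,sD^4]$. For sets of size at most $sD^4$, (8) also gives $\|P_Q\bar Y\|^2\le sD^5$.

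**Step 1: single coordinates.** We claim that typically all but at most $\delta s/D^4$ indices satisfy
$$|y_i|\le(1+\delta)\tau,\qquad\text{and}\qquad |y_i|\le(1-\eta/2)\tau\ \text{ if }i\notin B. \tag{9}$$

Write $y_i=\bar\beta_i+Z_i+\chi_i+\mu_i$, where $\mu=(R-I)\mathbb E\bar\beta$ and $\chi=(R-I)(\bar\beta-\mathbb E\bar\beta)$. The first three terms are independent. Since $\|\mu\|^2\le K^2mp^2\tau^2$, only $O(sp)$ indices have $|\mu_i|>\delta\tau/4$.

Also $\operatorname{Var}\chi_i\le Kp\tau^2$. So the probability that at least two of the events
$$\bar\beta_i\neq0,\qquad|Z_i|>\delta\tau/4,\qquad|\chi_i|>\delta\tau/4$$
occur is $O(p^{1+\delta^2/16})$. Next, $\mathbb P(|Z_i|>(1+\delta/2)\tau)\le p^{1+\delta}$.

Finally, $|R_{ij}\bar\beta_j|\le\rho\tau$ for $j\neq i$, and $e^x-1-x\le x^2e^L/L^2$ for $|x|\le L$. Hence
$$\log\mathbb E\exp\Big(\pm\frac{L\chi_i}{\rho\tau}\Big)\le\sum_{j\ne i}\frac{pR_{ij}^2e^L}{\rho^2}\le2K .$$
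It follows that $\mathbb P(|\chi_i|>(1-\eta)\tau)=O(p^{(1-\eta)/\rho})=O(p^{1+\eta})$.

Outside these events, (9) holds. The expected number of exceptions is $O(sp^{\delta^2/16})$, and Markov's inequality proves the claim.

**Step 2: fit is bounded by entropy.** Fix a family of at most $e^{\lambda nL}$ sets of size at most $n$, where $\lambda\le2$. We claim that on a typical event not depending on the family, and outside a further event of probability $e^{-n}$, every member $Q$ satisfies
$$\|P_Q\bar Y\|^2\le(\lambda+20\sqrt\varepsilon)\,\tau^2n. \tag{10}$$

In each span, take a $\sqrt n$-net of the ball $\|h\|^2\le sD^5$, with at most $D^{5n}$ points. For a net point $h$, put
$$J=T\cap\{j:|\langle v_j,h\rangle|>D^{-6}\},\qquad g=h-V\bar\beta_J,\qquad a=(2\langle g,z\rangle-\|g\|^2)_+ .$$
Given $\beta$, the vector $g$ is fixed, so $\mathbb E[e^{a/2}\mid\beta]\le2$. The deterministic set in the definition of $J$ has size at most $KsD^{17}$, so $\mathbb E(p^{-1}D^{-22})^{|J|}\le e^n$. By Markov's inequality and a union bound, except with probability $e^{-n}$, all net points satisfy
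$$a/2+(1-22\varepsilon)L|J|\le(\lambda+6\varepsilon)nL .$$
Thus $|J|\le3n$. Since $\tau^2\ge2L$, we also get $a+\tau^2|J|\le(\lambda+72\varepsilon)\tau^2n$.

Let $h$ be a net point within $\sqrt n$ of $P_Q\bar Y$. Signals outside $J$ contribute at most $4s\tau D^{-6}\le n$ to $2\langle h,\bar Y\rangle$. Therefore
$$\|P_Q\bar Y\|^2\le2\langle h,\bar Y\rangle-\|h\|^2+n\le a+\|V\bar\beta_J\|^2+2\langle V\bar\beta_J,z\rangle+2n .$$
By Lemma 6(i), $\|V\bar\beta_J\|^2\le\tau^2|J|+n$.

The sum $\sum_{j\in T}(|Z_j|-\sqrt{10\varepsilon L})_+$ has mean at most $s/D^5$, so it is typically at most $s/D^4\le n$. Hence $\langle V\bar\beta_J,z\rangle\le\tau(3n\sqrt{10\varepsilon L}+n)$. These bounds give (10).

**Step 3: degenerate sets have low entropy.** Call an $n$-set $Q$ *degenerate* if some $x$ supported on $Q$ has $\|Vx\|^2\le2n$ and $|((R-I)x)_i|>\delta$ for more than $\delta n$ indices $i\in Q$. This is a deterministic property. We claim that at most $e^{(1-\delta/100)nL}$ sets are degenerate.

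For $k\ge\delta n$, at most $e^{(1+5\varepsilon)kL}$ sets have size at most $k$. Apply Lemma 5 with sparsity $n$, radius $\sqrt{2n}$, and $n'=\delta n/100$ exceptions. Its threshold is the constant $a_0=5\sqrt{200K/\delta}$. For a witness $x$, let $Q_1=\{i:|x_i|>a_0\}$.

*Case 1: $|Q_1|\ge4n'$.* Then $Q$ has at least $3n'$ elements in one member of the family from Lemma 5. The number of such $Q$ is at most
$$e^{n'L}\,2^n\,e^{(1+5\varepsilon)(n-3n')L}.$$

*Case 2: $|Q_1|<4n'$.* Let $Q_2$ be a uniformly random subset of $Q\setminus Q_1$, and put $g=Vx_{Q_1}+2Vx_{Q_2}$. Always $\|g\|\le\sqrt{2n}+a_0\sqrt{Kn}$.

For $i\in Q\setminus Q_1$, conditionally on $i\notin Q_2$, the variable $\langle v_i,g\rangle$ is symmetric about $((R-I)x)_i$. So for some choice of $Q_2$, at least $(\delta n-4n')/4\ge\delta n/5$ indices $i\in Q\setminus(Q_1\cup Q_2)$ have $|\langle v_i,g\rangle|>\delta$.

Approximate $g$ by a point $g'$ of a net in the span of $Q_1\cup Q_2$, with squared mesh $\delta^3n/(40K)$ and size $e^{O(n)}$. Then a set $Q_3$ of at least $\delta n/10$ of those indices lies in $\{i:|\langle v_i,g'\rangle|>\delta/2\}$, which has $O(n)$ elements.

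We can specify $Q$ by giving, in order, the set $Q\setminus Q_3$, its subset $Q_1\cup Q_2$, the point $g'$, and $Q_3$. The number of choices is at most
$$\exp\{(1+5\varepsilon)(1-\delta/10)nL+O(n)\}.$$
Adding the two cases proves the claim.

**Step 4: conclusion.** For every integer $n$ in the range, apply (10) to three families. Typically, $\|P_Q\bar Y\|^2$ is at most

- $2\tau^2n$ for all $n$-sets;
- $(1-\varepsilon)\tau^2n$ for degenerate $n$-sets;
- $4\delta\tau^2n$ for sets of size at most $2\delta n$.

It remains to treat a nondegenerate $Q$. Write $P_Q\bar Y=Vx$, so that $(Rx)_i=y_i$ on $Q$. Apply nondegeneracy to $x/\tau$. Together with Step 1, it gives $Q_0\subset Q$ with $|Q_0|\le2\delta n$ such that (9) and $|x_i-y_i|\le\delta\tau$ hold on $Q\setminus Q_0$. In particular,
$$\|Vx_{Q_0}\|\le\|Vx\|+\|Vx_{Q\setminus Q_0}\|\le3\tau\sqrt{Kn}.$$
Using $|Q\setminus B|\ge n/(13K)$, we obtain
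$$\|P_Q\bar Y\|^2=\sum_{i\in Q\setminus Q_0}x_iy_i+\langle Vx_{Q_0},P_{Q_0}\bar Y\rangle\le\Big(1-\frac{\eta}{26K}+6\delta+6\sqrt{K\delta}\Big)\tau^2n .$$
By the choice of $\delta$ and $\varepsilon$, this is at most $(1-\varepsilon)\tau^2n$. ∎

### 3.4 Completion of the proof

If $|S|>2sN$, then (A) follows from (8), and (B) follows from $|B|\le|S\setminus B|$. So let $|S|\le2sN$ and write $P_SY=Vx$. By (8), $\|Vx\|^2\le sN^2$.

Apply Lemmas 5 and 4 with $n=s/N$. Typically, for all such $S$, at most $6Ks/N$ indices of $B$ have $|x_j|>N^2$. Put
$$G=\{j\in S\cap B:|x_j|\le N^2,\ |\beta_j|\le D\},\qquad n_0=\lceil s/D^4\rceil,\qquad n=|S\setminus B|+n_0 .$$
Then $|S\setminus G|\le n$. The vector $h=Vx_{S\setminus G}=Vx-Vx_G$ satisfies $\|h\|^2\le sN^6$. By Lemma 6(ii), the set
$$J=\{j\in B:|\langle v_j,h\rangle|>N^{-5}\}$$
has at most $11Kn$ elements.

**Proof of (B).** For $j\in B\setminus S$,
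$$\langle v_j,P_S^\perp Y\rangle-W_j=\xi_j-((R-I)x_G)_j-\langle v_j,h\rangle .$$
By (7) and Lemma 6(i), the first two terms are each at most $1/N$ in modulus, except at $n_0$ indices or fewer. So at most $11K|S\setminus B|+12Kn_0$ indices have a discrepancy above $3/N$. This proves (B) for small $c$.

**Proof of (A).** Take $c\le\varepsilon/2$ and $\tau=(1+\varepsilon/8)t\le D$. Put
$$d=\beta-\bar\beta,\qquad G'=G\setminus J,\qquad Q=S\setminus G',\qquad w=Vx_Q=h+Vx_{G\cap J}.$$
If $u$ is supported on $G'$ and $\|u\|_\infty\le N^2$, then the definition of $J$ and Lemma 6(i) give $|\langle Vu,w\rangle|\le2s/N^2$. Applying this to $x_{G'}$ and $d_{G'}$ in the identity $\|P_SY\|^2=2\langle Vx,Y\rangle-\|Vx\|^2$ gives
$$\|P_SY\|^2\le\big[2\langle Vx_{G'},Y\rangle-\|Vx_{G'}\|^2\big]+\big[2\langle w,Y-Vd_{G'}\rangle-\|w\|^2\big]+8s/N^2 .$$
By (7) and Lemma 6(i), the first bracket is at most $\sum_{j\in G'}W_j^2+s/N$. The second is at most
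$$\|P_Q(Y-Vd_{G'})\|^2=\|P_Q(\bar Y+Vd_{S^c})\|^2+2\sum_{j\in Q}d_jZ_j+d_Q^\top R\,(2\bar\beta+2d_{S^c}+d_Q). \tag{11}$$

Let $\Theta=\sum_{j\in T}(t^2+Z_j^2)1\{|Z_j|>\tau-t\}$. Its mean is $O(sp^{\varepsilon^2/128})$, so typically $\Theta\le sp^{\varepsilon^2/200}$.

Both vectors in the last term of (11) are bounded entrywise by $2|\beta_j|$. Split them according to whether $|\beta_j|\le D$. By Lemma 6(i) and (7), replacing $R$ by $I$ changes that term by at most $s/N$. After this replacement, the last two terms of (11) add up to
$$\sum_{j\in Q:\,d_j\ne0}\big[W_j^2-(Z_j+\bar\beta_j)^2\big]\le\sum_{j\in Q}(W_j^2-t^2)_++\Theta ,$$
because $|\bar\beta_j|=\tau$ when $d_j\neq0$.

Next, $|d_j|\le(|W_j|-t)_++(|Z_j|-\tau+t)_+$. Hence
$$\|d_{S^c}\|^2\le2\sum_{j\notin S}(W_j^2-t^2)_++2\Theta .$$

Enlarge $Q$ by $n_0$ indices from outside $B\cup S$. The enlarged set has exactly $n$ elements outside $B$ and at most $13Kn$ elements in total. Lemma 7 gives $\|P_Q\bar Y\|^2\le(1-\varepsilon)\tau^2(|Q|+n_0)$. Therefore
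$$\|P_Q(\bar Y+Vd_{S^c})\|^2\le(1+\tfrac\varepsilon4)\|P_Q\bar Y\|^2+(1+\tfrac4\varepsilon)K\|d_{S^c}\|^2\le(1-\tfrac\varepsilon4)t^2|Q|+s/D+C\|d_{S^c}\|^2 .$$
Collecting the terms,
$$\|P_SY\|^2-t^2|S|\le\sum_{j\in G'}(W_j^2-t^2)+\sum_{j\in Q}\big[(W_j^2-t^2)_+-\tfrac\varepsilon4t^2\big]+C\sum_{j\notin S}(W_j^2-t^2)_++C(\Theta+s/D).$$
This implies (A) for small $c$, and Proposition 3 is proved. ∎

## 4. Proof of Theorem 2

The moment condition of Theorem 1 holds for all large $m$. Let $c\le1$ be a constant valid in both Theorem 1 and Proposition 3, and put $\kappa=c/8$.

### 4.1 The Bayes risk

Revealing $(\theta_j)_{j\neq i}$ can only lower the Bayes risk of the $i$th decision. It makes $W_i$ sufficient, with likelihood ratio
$$\mathbb E[e^{\beta_iw-\beta_i^2/2}\mid\beta_i\ne0]\le e^{w^2/2}\quad\text{at }W_i=w.$$
So the informed Bayes rule accepts whenever $W_i^2<2\log(\omega(1-p)/p)$. Since $\Lambda$ is 1-Lipschitz, the Bayes risk is at least $s(\Lambda_m-o(1))$.

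By Theorem 1, the rule $S(\sqrt{2L})$ has risk at most
$$s\Lambda_m+2\omega m\bar\Phi(\sqrt{2L})+O(sp^c)=s(\Lambda_m+o(1)).$$
Under the Gaussian calibration, $W_i\sim N(0,1+\psi_m^2\Omega_{ii})$ for a signal, which gives the explicit formula. This proves (a).

### 4.2 Tools for the step-down rule

The definitions give three facts:
$$\begin{gathered}\hat k\ge k\iff|S(t_j)|\ge j\text{ for all }j\le k;\\ \hat k\ge k-1\ \Rightarrow\ \hat S\supset S(t_k);\qquad \hat k\le k\ \Rightarrow\ \hat S\subset S(t_k).\end{gathered} \tag{12}$$
Let $\Delta_k=|S(t_k)\triangle O(t_k)|$. For $k\le4sp^{-\kappa}$ we have $e^{-t_k^2/2}\le p^{1-2\kappa}$, so Theorem 1 gives
$$\mathbb E\Delta_k\le Csp^{c/2}. \tag{13}$$

We use the following inequality of Chen, Dafnis and Paouris [3, Theorem 1(i)]. If a Gaussian vector $(g_i)$ has correlation matrix at most $KI$, then for measurable $f_i\ge0$,
$$\mathbb E\prod_if_i(g_i)\le\prod_i\big(\mathbb Ef_i(g_i)^K\big)^{1/K}. \tag{14}$$
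It applies to $(Z_i)$. Given $\beta$, it also applies to $(U_i(S))_{i\notin S}$ for each fixed $S$, because $\Sigma_{S^c}$ satisfies (1).

For a count $\mathsf N=\sum_i1\{g_i\in A_i\}$, (14) gives
$$\mathbb Ee^{\lambda\mathsf N/K}\le\exp\{(e^\lambda-1)\,\mathbb E\mathsf N/K\}\qquad(\lambda\in\mathbb R). \tag{15}$$
Expanding at $\lambda=0$ shows that $\operatorname{Var}\mathsf N\le K\,\mathbb E\mathsf N$. By conditioning on $\beta$, each of $|O(t)\cap T|$ and $|O(t)\setminus T|$ has variance at most $K+1$ times its mean.

It suffices to prove (b) and (c) along subsequences, so assume that $1-\Lambda_m\to\pi$.

### 4.3 The procedure does not stop early

**Lemma 8.** Under the assumptions of (b) or (c), if $\pi>0$, then $\mathbb P(\hat k\ge\lfloor s/L\rfloor)\to1$.

*Proof.* We may assume $s\ge L$. Since $\pi>0$, there is a constant $b>0$ such that, eventually,
$$\sum_i\mathbb P(|\beta_i|\ge\sqrt{2L}-b)\ge3\pi s/4. \tag{16}$$

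*Steps $k\le sp^\kappa$.* Apply Proposition 3(B) with $z=0$. With probability tending to one, $\beta$ has the following property: every $S$ with $|S|\le sp^\kappa$ leaves at least $\pi s/2$ indices $j\notin S$ with
$$|\langle v_j,P_S^\perp V\beta\rangle|\ge\sqrt{2L}-b-1.$$
Condition on such a $\beta$. For a fixed $S$ of size $k-1$, (2) and (14) give
$$\mathbb P\Big(\max_j|U_j(S)|<t_k\,\Big|\,\beta\Big)\le\exp\Big\{-\frac{\pi s}{2K}\,\bar\Phi\big(t_k-\sqrt{2L}+b+1\big)\Big\}.$$
Put $\ell=\log(m/k)\ge(1+\kappa)L$. Then $s/k=e^{\ell-L}$ and $t_k\le\sqrt{2\ell}+o(\sqrt L)$. Uniformly in $k$,
$$\log\Big[\frac sk\,\bar\Phi\big(t_k-\sqrt{2L}+b+1\big)\Big]\ge2\sqrt L(\sqrt\ell-\sqrt L)-o(\sqrt{\ell L})\ge3\log\ell .$$
The conditional probability is therefore at most $e^{-k\ell^2}$. Its sum over the at most $e^{k(\ell+1)}$ sets $S$, and then over $k$, tends to zero.

*Steps $sp^\kappa<k\le s/L$.* We claim that $\mathbb E|O(t_k)\cap T|\ge c'\sqrt{sk}$ for a constant $c'>0$. Under the Gaussian calibration this holds because $t_k=O(\sqrt L)$. Otherwise put $u=\log(s/k)\le L$. Then $t_k\le\sqrt{2L}+u/\sqrt{2L}+o(1)$, and by (16) the mean is at least
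$$\tfrac34\pi s\,\bar\Phi\big(u/\sqrt{2L}+b+1\big)\ge c'se^{-u^2/(2L)}\ge c'\sqrt{sk}.$$

This mean eventually exceeds $8k$. Chebyshev's inequality and (13) give
$$\mathbb P(|S(t_k)|<2k)\le C(1+sp^{c/2})/\sqrt{sk}.$$
Sum over $k=2^j(\lfloor sp^\kappa\rfloor+1)\le s/L$. The total is $O(s^{-1/2}+p^{(c-\kappa)/2})=o(1)$. If $|S(t_k)|\ge2k$, then $|S(t_i)|\ge i$ for all $i\in[k,2k]$. Now apply (12). ∎

### 4.4 Proof of (b)

**Missed signals.** We show that $\mathbb E|T\setminus\hat S|\le s(\Lambda_m+o(1))$. This is trivial if $\pi=0$.

Otherwise let $k_1=\lfloor s/L\rfloor+1$. By Lemma 8 and (12), $\hat S\supset S(t_{k_1})$ with probability tending to one. The complementary event contributes $o(s)$ by Cauchy–Schwarz, since $\mathbb E|T|^2=O(s^2)$. Moreover $t_{k_1}^2\le2L+2\log(2L/\alpha)$. Either level condition then gives $\Lambda(t_{k_1})\le\Lambda_m+o(1)$, and (13) completes the bound.

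**False rejections on short paths.** Let $F=|\hat S\setminus T|$ and $k_2=\lceil sp^{-\kappa}\rceil$. On $\{\hat k<k_2\}$, let $k$ be the least number of the form $2^j\lceil s\rceil$, $j\ge0$, with $k\ge\hat k$. It has $O(L)$ possible values, and $k\le\lceil s\rceil+2|T|+2F$.

By (12), $F\le\mathsf N_k+\Delta_k$, where $\mathsf N_k=\#\{i:|Z_i|\ge t_k\}$. On this event, therefore,
$$(1-2\sqrt\alpha)F\le\sqrt\alpha\,(\lceil s\rceil+2|T|)+\sum_k\big[(\mathsf N_k-\sqrt\alpha\,k)_++\Delta_k\big],$$
where the sum runs over the possible values of $k$. For each of them $\mathbb E\mathsf N_k\le2\alpha k$, so (15) gives
$$\mathbb E(\mathsf N_k-\sqrt\alpha\,k)_+\le\min\{2\alpha k,\ Ke^{-\sqrt\alpha\,k/(2K)}\}.$$
Splitting the dyadic sum at $k=\alpha^{-3/4}$ shows that these terms add up to $o(1)$. With (13), we get $\mathbb EF1\{\hat k<k_2\}=o(s)$.

**Long paths.** Let $k_2\le k\le\epsilon_0m$, where $\epsilon_0>0$ is a small constant. Define $t$ by $2\bar\Phi(t)=k/m$, so that $t^2\le2L$. Let $g_k=\max_{|S|=k}\|P_Sz\|$.

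Apply Proposition 3(A) with $\beta=0$ and with $e^{-t^2/2}$ in place of $p$. Since $\mathbb E(Z_j^2-t^2)_+\le4\bar\Phi(t)$, we obtain
$$\mathbb Eg_k^2\le k(t^2+C).$$
Since $\alpha\to0$, eventually $t_k^2\ge t^2+C+1$ for all these $k$.

If $\hat k\ge k$, then (2) gives $\sqrt k\,t_k\le g_k+\sqrt K\|\beta\|$. Hence
$$(g_k-\mathbb Eg_k)+\sqrt K\|\beta\|\ge c'\sqrt{k/L}.$$
The variable $g_k$ is 1-Lipschitz in $z$, so its fourth central moment is bounded. Also $\mathbb E\|\beta\|^4\le s^2p^{-o(1)}$. Markov's inequality gives
$$\mathbb P(\hat k\ge k)\le s^2p^{-o(1)}/k^2.$$
By monotonicity this extends to all $k\in[k_2,m]$. Summing,
$$\mathbb E\hat k1\{\hat k\ge k_2\}\le s^2p^{-o(1)}/k_2=o(s).$$
Thus $\mathbb EF=o(s)$. Together with the bound on missed signals and part (a), this proves (b).

### 4.5 Proof of (c)

Here $\pi>0$. For deterministic $k$ with $s/L<k=O(s)$, we have $t_k=\sqrt{2L}+o(1)$. The variance bound and (13) give
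$$|S(t_k)\cap T|=\pi s+o_P(s),\qquad|S(t_k)\setminus T|=\alpha k+o_P(s). \tag{17}$$
Let $x_*=\pi/(1-\alpha)$, the fixed point of $x\mapsto\pi+\alpha x$.

If $x>x_*$ and $k=\lfloor xs\rfloor$, then $|S(t_k)|<k$ with probability tending to one. Hence $\hat k/s\le x_*+o_P(1)$.

Conversely, Lemma 8, (12) and (17) give $\hat k/s\ge\pi-o_P(1)$. For $x>0$, (12) and (17) improve a bound $\hat k/s\ge x-o_P(1)$ to $\hat k/s\ge\pi+\alpha x-o_P(1)$. Iterating shows that $\hat k/s\to x_*$ in probability.

By (12) and (17), $|\hat S\cap T|/s\to\pi$ in probability. This gives the statement about missed signals. The false discovery proportion tends to $1-\pi/x_*=\alpha$.

### 4.6 Proof of (d)

The exceptional event contributes $m\cdot o(p)=o(s)$ to the risk. Condition on a good $\hat\Sigma$, and define $V,W,Z,U$ using it. It satisfies (1) with $2K$ in place of $K$.

The noise covariance of $X/\sqrt{1+\zeta}$ lies between $\hat\Sigma/2$ and $\hat\Sigma$, so Theorem 1 and Proposition 3 apply to this rescaled vector. The variances of $Z_i$, and of $U_i(S)$ given $\beta$, are $1+O(\zeta)$. Their correlation matrices have norm at most $3K$, so (14) applies with $3K$.

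Every threshold used in Sections 4.2–4.5 has $t^2=O(\log m)$. The rescaling and the changed variances therefore alter $t^2$ by $o(1)$, and the Gaussian tail probabilities by factors $1+o(1)$. Finally, $\hat\Omega_{ii}/\Omega_{ii}=1+O(\zeta)$, so $\Lambda_m$ changes by $o(1)$. The proofs of (b) and (c) go through with these substitutions. ∎

## 5. The eigenvalue condition cannot be dropped

**The risk formula can fail when $\lambda_{\min}(\Sigma)=1/L$.** Let $\Sigma$ consist of $2\times2$ blocks with correlation $1-1/L$, and let $G_m$ be uniform on $\{\pm3\}$. Then $\Omega_{ii}\ge L/2$, so every signal has $|\beta_i|\ge\frac32\sqrt{2L}$. Hence $\Lambda_m\to0$.

However, the block means $(3,0)$ and $(0,-3)$ have different supports, prior probability $p(1-p)/2$ each, and squared Mahalanobis distance at most $18$. By the two-point testing bound, the Bayes risk is at least a positive constant times $s$.

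**MRD–GBS is not ABOS for all positive definite correlation matrices.** Take $p=1/m$, the Gaussian calibration and any levels $\alpha_m$. Let $\phi_j=2\pi j/m$, where $\pi$ now has its usual meaning. Let $\Pi$ be the rank-three projection
$$\Pi_{jl}=\{1+2\cos(\phi_j-\phi_l)\}/m.$$
Let $\Sigma$ be the correlation matrix proportional to $I-(1-\gamma)\Pi$. For fixed $m$ and $\gamma\to0$, we have $\Pi X\to\Pi\theta$ in probability.

Suppose $T=\{a,b\}$. In this limit the first MRD statistic diverges, and the first rejection maximizes $|(\Pi\theta)_j|$. The maximizer is the grid angle nearest to the argument of one of $\pm(\theta_ae^{i\phi_a}+\theta_be^{i\phi_b})$. It can equal $a$ only if
$$|\theta_b\sin(\phi_b-\phi_a)|\le(\pi/m)(|\theta_a|+|\theta_b|),$$
and similarly for $b$. So given $|T|=2$, the first rejection is false with probability tending to one as $m\to\infty$.

Any three columns of $\Pi$ are linearly independent. Almost surely, therefore, $\Pi\theta$ lies in the span of exactly one pair of columns if and only if $|T|=2$, and that pair is $T$.

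Consider the rule that reports a pair if it is the only pair whose span is within $\gamma^{1/4}$ of $\Pi X$, and otherwise follows MRD–GBS. We have $\mathbb P(|T|=2)\to1/(2e)$. If $\gamma=\gamma_m\to0$ fast enough, this rule lowers the risk by at least $\omega/(2e)-o(1)$. The Bayes risk is at most $s=1$, so MRD–GBS is not ABOS.
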